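\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\ex{{\rm ex}}
\def\BB{{\mathcal B}}
\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}

\begin{document}

\title{Tur\'an number for four disjointly representable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sets $F_1,\dots,F_k$ are {\em disjointly representable} if none of them is covered by the union of the others. Let $f(r,k)$ be the maximum size of an $r$-uniform family, on any ground set, without $k$ disjointly representable members. In 1984, Frankl and Pach conjectured that $f(r,k)$ is the Tur\'an number $\ex(r+k-1,K_k^{k-1})$, and proved this for $k=3$ and for $r=2$.

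We prove the conjecture for $k=4$ and all sufficiently large $r$, that is, $f(r,4)=\ex(r+3,K_4^3)$. Thus finding $f(r,4)$ for large $r$ is equivalent to Tur\'an's tetrahedron problem. We also show that every nearly extremal family lives on $(1+o(1))r$ points.
\end{abstract}

\section{Introduction}
\subsection{Basic definitions and notation}

A family of sets is {\em $r$-uniform}, or an {\em $r$-graph}, if all its members have $r$ elements. Graphs and hypergraphs are viewed as sets of edges. We write $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\setminus\{x\}$. A set {\em avoids} $X$ if it is disjoint from $X$.

Let $K_k^h$ be the complete $h$-graph on $k$ vertices. The {\em Tur\'an number} $\ex(N,K_k^h)$ is the largest size of a $K_k^h$-free $h$-graph on $N$ vertices. For the tetrahedron $K_4^3$ we put
\[
\ex(N):=\ex(N,K_4^3),\qquad \pi:=\lim_{N\to\infty}\ex(N)\Big/\binom N3 .
\]
Tur\'an's construction gives $\pi\ge 5/9$, and he conjectured that equality holds (see~\cite{Kee}). The recent upper bound of Jeong, Park, Im, Lee and Yang~\cite{JPILY} gives $\pi<0.5578$.

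Sets $F_1,\dots,F_k$ are {\em disjointly representable} if there are points $x_1,\dots,x_k$ such that $x_i\in F_j$ if and only if $i=j$. For example, the members of a uniform $\Delta$-system are disjointly representable. Let $f(r,k)$ be the maximum size of an $r$-uniform family without $k$ disjointly representable members. The size of the ground set is not restricted.

\begin{theorem}[Frankl and Pach~\cite{FP}]\label{th:FP}
For $r\ge2$ and $k\ge 3$,
\[
\ex(r+k-1,K_k^{k-1})\le f(r,k)\le\binom{r+k-1}{k-1}.
\]
The lower bound is exact if $k=3$ or $r=2$. In particular, $f(r,3)=\lfloor (r+2)^2/4\rfloor$.
\end{theorem}

For the lower bound, take the complements of the edges of a $K_k^{k-1}$-free $(k-1)$-graph on $r+k-1$ vertices. The upper bound follows from the set-pair inequality of Bollob\'as~\cite{Bol}.

\begin{conjecture}[Frankl and Pach~\cite{FP}]\label{conj}
For all $r\ge2$ and $k\ge3$, $f(r,k)=\ex(r+k-1,K_k^{k-1})$.
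\end{conjecture}

The problem can also be stated in terms of traces. A family $\GG$ contains $K_k^h$ {\em as a trace} if there is a $k$-set $X$ such that every $h$-subset of $X$ has the form $G\cap X$ with $G\in\GG$. A family has $k$ disjointly representable members exactly when the family of complements contains $K_k^{k-1}$ as a trace. Mubayi and Zhao~\cite{MZ} used the $\Delta$-system method to study forbidden complete traces in $q$-graphs, and found the asymptotics in many cases. There $q$ is fixed, which in our setting means that the ground set has $r+O(1)$ points. For arbitrary ground sets and fixed $k\ge4$, we know of no published improvement of the leading term of the upper bound in Theorem~\ref{th:FP}.

\subsection{New results, tetrahedra and traces}

Our main result confirms Conjecture~\ref{conj} for the first open value of $k$ and all large $r$.

\begin{theorem}\label{th:main}
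There exists $r_0$ such that for every $r\ge r_0$,
\[
f(r,4)=\ex(r+3,K_4^3).
\]
\end{theorem}

So the two functions are equal, although neither of them is known even asymptotically. The only numerical information on $\pi$ used in the proof is Tur\'an's bound $\pi\ge5/9$. Together with~\cite{JPILY}, the theorem gives
\[
\frac59\binom{r+3}{3}\le f(r,4)<0.5578\binom{r+3}{3}
\]
for large $r$. Passing to complements, we get an exact result on traces in which the uniformity is arbitrary.

\begin{theorem}\label{th:trace}
Let $q\ge3$ and $N\ge q+r_0$. The maximum size of a $q$-graph on $N$ vertices that does not contain $K_4^3$ as a trace is $\ex(N-q+3,K_4^3)$.
\end{theorem}

We derive Theorem~\ref{th:main} from the following stability result.

\begin{theorem}\label{th:stab}
For every $\beta>0$ there exist $\eta>0$ and $r_1$ with the following property. If $r\ge r_1$ and $\FF$ is an $r$-uniform family without four disjointly representable members such that $|\FF|\ge(\pi-\eta)\binom r3$, then $|\bigcup\FF|\le(1+\beta)r$.
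\end{theorem}

To prove it, we build from $\FF$ a $3$-graph whose vertices are sequences of points. This $3$-graph has density $|\FF|/\binom{r+3}3+o(1)$, whatever the size of the ground set, and it has few tetrahedra. The argument does not cover $k\ge5$, because Lemma~\ref{l:cross} below is specific to $k=4$. It also says nothing about small $r$.

Section~\ref{s:turan} collects the facts on $K_4^3$-free $3$-graphs that we need. In Section~\ref{s:bases} we assign a triple to each member of $\FF$ and study these triples. Section~\ref{s:main} deduces Theorem~\ref{th:main} from Theorem~\ref{th:stab}. The latter is proved in Section~\ref{s:stab}, which does not depend on Section~\ref{s:main}.

\section{Nearly extremal $3$-graphs and two lemmas}\label{s:turan}

The {\em link} of a vertex $v$ in a $3$-graph $\HH$ is the graph of all pairs $e$ with $e+v\in\HH$. Its size is the {\em degree} $d_\HH(v)$. Call a graph $L$ on the vertex set of $\HH$ {\em admissible} for $\HH$ if no edge of $\HH$ spans a triangle in $L$. Every bipartite graph is admissible. If $\HH$ is $K_4^3$-free, then so is every link.

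A sequence of $K_4^3$-free $3$-graphs on $N\to\infty$ vertices with $(\pi/6+o(1))N^3$ edges will be called {\em nearly extremal}. As usual, we suppress the index of the sequence. The first lemma uses only the standard method of duplicating vertices.

\begin{lemma}\label{l:turan}
{\rm (a)} $\ex(N+1)-\ex(N)=(\pi/2+o(1))N^2$.

\noindent Furthermore, if $\HH$ is nearly extremal, then

{\rm (b)} every graph admissible for $\HH$ has at most $(\pi/2+o(1))N^2$ edges;

{\rm (c)} $\sum_v|d_\HH(v)-\pi N^2/2|=o(N^3)$;

{\rm (d)} only $o(N^2)$ pairs of vertices lie in at most one edge of $\HH$.
\end{lemma}

\begin{proof}
(a) In an extremal $3$-graph, duplicate a vertex of maximum degree or delete a vertex of minimum degree. This gives $3\,\ex(N)/N\le\ex(N+1)-\ex(N)\le3\,\ex(N+1)/(N+1)$.

(b) Let $L$ be admissible and fix $\theta>0$. Add $\lfloor\theta N\rfloor$ new vertices to $\HH$, each with link $L$. No tetrahedron is created, so
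\[
|\HH|+\lfloor\theta N\rfloor|L|\le(\pi/6+o(1))(1+\theta)^3N^3.
\]
Hence $\limsup|L|/N^2\le\pi((1+\theta)^3-1)/(6\theta)$. Now let $\theta\to0$.

(c) By (b), the maximum degree and the average degree are both $(\pi/2+o(1))N^2$.

(d) Let $Z$ be the set of these pairs. Delete the at most $N^2$ edges that contain a pair of $Z$. The remaining $3$-graph is nearly extremal. Its largest link $L$ is disjoint from $Z$, and $L\cup Z$ is admissible for it. Since $|L|\ge(\pi/2-o(1))N^2$, part (b) gives $|Z|=o(N^2)$.
\end{proof}

\begin{lemma}[The removal lemma for tetrahedra, see~\cite{FR,Gow}]\label{l:removal}
For every $\alpha>0$ there exists $\gamma>0$ such that every $3$-graph on $N$ vertices with at most $\gamma N^4$ copies of $K_4^3$ can be made $K_4^3$-free by deleting at most $\alpha N^3$ edges.
\end{lemma}

\section{General claims on bases}\label{s:bases}

From now on, $\FF$ is an $r$-uniform family without four disjointly representable members, and ``member'' means a member of $\FF$. Put
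\[
V:=\bigcup\FF,\qquad m:=|\FF|,\qquad n:=r+3.
\]
We will always have $m>\binom{r+2}2$, so $|V|\ge n$.

A set $X$ is {\em represented} if for every $x\in X$ there is a member $F$ with $F\cap X=\{x\}$. By assumption, no set of four or more points is represented.

\begin{lemma}\label{l:three}
Let $\GG\subseteq\FF$.

{\rm (a)} The set $\bigcup\GG$ is the union of at most three members of $\GG$. In particular, $|V|\le3r$.

{\rm (b)} If $|W|\ge3$ and $W$ meets every member of $\GG$, then so does some triple in $W$.
\end{lemma}

\begin{proof}
A minimal subfamily of $\GG$ with union $\bigcup\GG$ is disjointly representable. A minimal subset of $W$ meeting all members of $\GG$ is represented.
\end{proof}

For $F\in\FF$, the set $V\setminus F$ meets all other members. So we can fix a triple $B_F\subseteq V$ such that
\begin{equation}\label{eq:base}
\mbox{\em $F$ is the only member that avoids $B_F$.}
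\end{equation}
We call $B_F$ the {\em base} of $F$. The pairs $(F,B_F)$ are the set-pairs behind the upper bound of Frankl and Pach. Let $\BB:=\{B_F:F\in\FF\}$, a $3$-graph on $V$ with $m$ edges.

Let $U_F:=F\cup B_F$, so $|U_F|=n$. We say that $F$ {\em drops} the points of $V\setminus U_F$. In the construction of Frankl and Pach no point is ever dropped. Let $\DD_z$ be the family of members that drop $z$.

\begin{lemma}\label{l:helly}
If each triple in a $4$-set $X$ is avoided by some member, then $X$ is avoided by some member, and at most one triple in $X$ is a base. In particular, $\BB$ is $K_4^3$-free.
\end{lemma}

\begin{proof}
If no member avoided $X$, then $X$ would be represented. If $F$ avoids $X$, then by~\eqref{eq:base} no base other than $B_F$ lies in $X$.
\end{proof}

For $z\in V$, let $L_z$ be the link of $z$ in $\BB$, and let $d(z):=|L_z|$. Let $G_z$ be the graph of all pairs $e\subseteq V-z$ such that $e+z$ is avoided by some member but is not a base. The graphs $L_z$ and $G_z$ are edge-disjoint.

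\begin{lemma}\label{l:link}
A member $F$ drops $z$ if and only if $B_F$ spans a triangle in $G_z$. If $E\subseteq G_z$ is admissible for $\BB$, then so is $L_z\cup E$.
\end{lemma}

\begin{proof}
Suppose that $F$ drops $z$. For each pair $e\subset B_F$, the triple $e+z$ is avoided by $F$ and differs from $B_F$. By~\eqref{eq:base} it is not a base, so $e\in G_z$.

Now suppose that $B_F$ spans a triangle in $L_z\cup G_z$. By Lemma~\ref{l:helly}, some member avoids the $4$-set $B_F+z$, and by~\eqref{eq:base} this member is $F$. So $F$ drops $z$, and the triangle lies in $G_z$. Both assertions follow.
\end{proof}

We say that members $F$ and $F'$ {\em cross} if each of them drops a point of the base of the other.

\begin{lemma}\label{l:cross}
For $j\in\{4,5,6\}$, there are $O(r^{j-1/2})$ crossing pairs $F,F'$ with $|B_F\cup B_{F'}|=j$.
\end{lemma}

\begin{proof}
Fix pairs $e,e'\subseteq V$ and define a bipartite graph on two copies of $V$. Join $z$ to $u$ if $e+z$ is the base of a member that drops $u$, and $e'+u$ is the base of a member that drops $z$. In this case $z\ne u$ and $z,u\notin e\cup e'$.

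Suppose that distinct $z,z'$ are both joined to distinct $u,u'$. The member with base $e+z$ avoids $z$, $u$ and $u'$. It meets the base $e+z'$, so it contains $z'$. By symmetry, $\{z,z',u,u'\}$ is represented, a contradiction. So the graph has no $4$-cycle, and therefore has $O(r^{3/2})$ edges~\cite{KST}.

Every crossing pair with $|B_F\cup B_{F'}|=j$ arises from an edge of such a graph with $|e\cup e'|=j-2$. There are $O(r^{j-2})$ choices for $e$ and $e'$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

Suppose that Theorem~\ref{th:main} is false. By Theorem~\ref{th:FP}, there is then a sequence of families $\FF$ with $r\to\infty$ and
\begin{equation}\label{eq:contra}
m>\ex(n).
\end{equation}
All asymptotic notation refers to this sequence and is uniform in the points under consideration.

In Subsections~\ref{ss:setup}--\ref{ss:pair} we show that exactly $n$ points have nearly maximum degree in $\BB$. In Subsection~\ref{ss:end} we construct a $K_4^3$-free $3$-graph with $m$ edges on these points, which contradicts~\eqref{eq:contra}.

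\subsection{Basic setup}\label{ss:setup}

By Theorem~\ref{th:stab}, $|V|=(1+o(1))r$. Hence $\BB$ is nearly extremal and $m=(\pi/6+o(1))r^3$. Put
\[
D:=\pi r^2/2,\qquad \varepsilon:=10^{-6},\qquad A:=\{z\in V: d(z)\ge D-\varepsilon r^2\},\qquad s:=n-|A|.
\]
Note that $5r^2/18\le D\le r^2/2$, and that $s$ may be negative. By Lemma~\ref{l:turan}(c), $|V\setminus A|=o(r)$, so $|s|=o(r)$.

Call a member {\em inner} if its base lies in $A$. The number $m_0$ of inner members is $m-o(r^3)$, so $m_0>r^3/11$. Let $p(z)$ be the proportion of inner members $F$ with $z\in U_F$. Since $\sum_{z\in V}p(z)=n$, we have
\begin{equation}\label{eq:size}
\sum_{z\in V\setminus A}p(z)=s+\sum_{z\in A}(1-p(z)).
\end{equation}

Let $\EE$ be the family of triples in $A$ that are avoided by some member but are not bases. Write $|\EE|=\xi r^2$. At this stage $\xi$ need not be bounded.

\begin{claim}\label{c:extra}
$m_0\le\ex(|A|)-\frac29\xi r^2$ \ and \ $\sum_{z\in A}(1-p(z))\le\xi/9$.
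\end{claim}

\begin{proof}
A random partition of $A$ shows that $\EE$ has a $3$-partite subfamily $\EE'$ with $|\EE'|\ge\frac29|\EE|$. Every $4$-set contains at most two triples of $\EE'$. So by Lemma~\ref{l:helly}, $\EE'$ together with the bases in $A$ forms a $K_4^3$-free $3$-graph. This proves the first inequality.

Let $z\in A$. The graph $G_z$ has a bipartite subgraph with at least $|G_z|/2$ edges. By Lemmas~\ref{l:link} and~\ref{l:turan}(b), $d(z)+|G_z|/2\le D+o(r^2)$. Thus
\begin{equation}\label{eq:Gz}
|G_z|\le3\varepsilon r^2\qquad\mbox{for all }z\in A.
\end{equation}
Let $g_z$ be the number of edges of $G_z$ inside $A$. Then $\sum_{z\in A}g_z=3\xi r^2$. A graph with $g$ edges has at most $g^{3/2}$ triangles. So by Lemma~\ref{l:link}, at most $g_z^{3/2}\le\sqrt{3\varepsilon}\,r g_z$ inner members drop $z$. Summing over $z\in A$ and dividing by $m_0$, we get $\sum_{z\in A}(1-p(z))\le33\sqrt{3\varepsilon}\,\xi\le\xi/9$.
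\end{proof}

\subsection{The points outside $A$}

Let $M:=\{z\in V\setminus A: p(z)\ge1/20\}$.

\begin{claim}\label{c:s}
$-\xi/9\le s\le|M|$.
\end{claim}

\begin{proof}
The lower bound follows from~\eqref{eq:size} and Claim~\ref{c:extra}. Every inner member $F$ has $|F\setminus A|=|U_F\setminus A|\ge s$. So if $s>|M|$, then we can fix in each inner member $F$ a point $x_F\notin A\cup M$. Choose inner members $F_1,\dots,F_4$ independently and uniformly at random. For $i\ne j$, the probability that $x_{F_i}\in F_j$ is less than $1/20$. With positive probability none of these $12$ events occurs. Then $F_1,\dots,F_4$ are disjointly representable, a contradiction.
\end{proof}

\begin{claim}\label{c:deg}
For every $z\in V$ we have $d(z)\le p(z)D+o(r^2)$. Moreover, there exists $\delta>0$ such that for large $r$,
\[
d(z)\le p(z)D-\delta r^2\qquad\mbox{for all }z\in M.
\]
\end{claim}

\begin{proof}
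Give color $1$ to the pairs in $G_z$ and color $2$ to all other pairs in $V$. Let $\BB_i$ consist of the bases whose three pairs have color $i$, and let $\mu$ be the number of the remaining bases. By Lemma~\ref{l:link},
\[
|\BB_1|=|\DD_z|=(1-p(z))m+o(r^3).
\]
By the same lemma, $L_z\cup(L_w\cap G_z)$ is admissible for every $w\in V$. So Lemma~\ref{l:turan}(b) gives $d(z)+|L_w\cap G_z|\le D+o(r^2)$. We have $\sum_w|L_w\cap G_z|\ge3|\BB_1|+\mu$ and $3m/|V|=D+o(r^2)$. Averaging over $w$, we obtain
\begin{equation}\label{eq:mu}
d(z)\le p(z)D-\mu/|V|+o(r^2).
\end{equation}
This proves the first assertion.

Suppose that the second one fails. Then along a subsequence there are points $z\in M$ such that $p(z)$ tends to a limit $p\ge1/20$ and $d(z)=pD+o(r^2)$. Since $z\notin A$, we have $p<1$. By~\eqref{eq:mu}, $\mu=o(r^3)$. So $\BB_1\cup\BB_2$ is nearly extremal, and $|\BB_i|=(\pi_i/6+o(1))r^3$, where
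\[
\pi_1:=(1-p)\pi>0,\qquad\pi_2:=p\pi>0.
\]

Let $E$ be a graph of color $i$ that is admissible for $\BB_i$. The largest link of $\BB_{3-i}$ has color $3-i$ and at least $(\pi_{3-i}/2-o(1))r^2$ edges. Its union with $E$ is admissible for $\BB_1\cup\BB_2$. By Lemma~\ref{l:turan}(b),
\begin{equation}\label{eq:color}
|E|\le(\pi_i/2+o(1))r^2.
\end{equation}
In particular, this holds for the links of $\BB_i$, whose average size is $(\pi_i/2+o(1))r^2$. Hence all but $o(r)$ points have degree $(\pi_i/2+o(1))r^2$ in $\BB_i$. Each such point has at least $(\sqrt{\pi_i}-o(1))r$ neighbors in color $i$.

This has two consequences. First, $\sqrt{\pi_1}+\sqrt{\pi_2}\le1$. Second, at least $(\sqrt{\pi_i}/2-o(1))r^2$ pairs have color $i$, and half of them form a bipartite graph. So~\eqref{eq:color} yields $\sqrt{\pi_i}/4\le\pi_i/2$, that is, $\sqrt{\pi_i}\ge1/2$. Therefore $\pi_1=\pi_2=1/4$. This contradicts $\pi_1+\pi_2=\pi\ge5/9$.
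\end{proof}

\subsection{Members avoiding a common pair}\label{ss:pair}

For a member $F$, let $C_F:=A\setminus F$. Since $|F|=n-3$,
\begin{equation}\label{eq:depth}
|F\setminus A|=|C_F|-3+s.
\end{equation}
Let $t\ge3$ be an integer; we will use two values of it. Call $F$ {\em shallow} if $|C_F|\le t$, and {\em deep} otherwise. Let $S$ be the set of points outside $A$ that lie in a shallow member. Let $Q$ be the set of pairs in $A$ that are avoided by a deep member. Then
\begin{equation}\label{eq:SQ}
|S|\le3(t+|M|)\qquad\mbox{and}\qquad|Q|\le\frac{3\xi r^2}{t-2}.
\end{equation}
The first bound follows from Lemma~\ref{l:three}(a), equation~\eqref{eq:depth} and Claim~\ref{c:s}. For the second, let $F$ be deep. A pair in $C_F$ lies in at least $t-1$ triples in $C_F$, and by~\eqref{eq:base} at most one of them is a base. So it lies in at least $t-2$ triples of $\EE$.

\begin{claim}\label{c:nested}
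Suppose $|Q|\le r^2/10$. If members $F$ and $F'$ avoid a common pair in $A$, then one of the sets $F\setminus(A\cup S)$ and $F'\setminus(A\cup S)$ contains the other.
\end{claim}

\begin{proof}
First we show that for any distinct $a,b\in A$, some shallow member contains $a$ and avoids $b$. The link $L_b$ has more than $r^2/4$ edges inside $A-a$. By~\eqref{eq:Gz}, one of them, say $e$, is not in $Q\cup G_a$. The member with base $e+b$ is shallow, since $e\notin Q$. By Lemma~\ref{l:link} it does not drop $a$, since $e\notin G_a$. So it contains $a$.

Now let $F$ and $F'$ avoid $\{a,b\}\subseteq A$. Suppose that there are points $x\in F\setminus F'$ and $x'\in F'\setminus F$ outside $A\cup S$. Every shallow member avoids $x$ and $x'$. So $F$, $F'$ and the shallow members found above for $(a,b)$ and for $(b,a)$ show that $\{a,b,x,x'\}$ is represented, a contradiction.
\end{proof}

\begin{claim}\label{c:zero}
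$\xi=o(1)$, and $|A|=n$ for large $r$.
\end{claim}

\begin{proof}
Take $t:=\lceil1000(1+\xi)\rceil+2$. By~\eqref{eq:SQ}, Claim~\ref{c:nested} applies, and $|Q|\le3\xi r^2/1000$. We split the members that are not inner into three classes.

\smallskip
{\bf Class 1.} {\em $B_F$ meets $S$.} By Claim~\ref{c:deg}, equation~\eqref{eq:size} and Claim~\ref{c:extra}, the number of these members is at most
\[
\sum_{z\in S\cup M}d(z)\le(s+\xi/9)D-\delta|M|r^2+o(r^2)|S|.
\]

{\bf Class 2.} {\em $B_F$ avoids $S$, and $F$ is shallow.} Every other shallow member lies in $A\cup S$ and meets $B_F$, so it meets $B_F\cap A$. Thus the sets $B_F\cap A$ are distinct in this class. They have at most two points, and $O(r)$ of them have at most one. If $B_F\cap A$ is a pair not in $Q$, then $F$ is the only member that avoids it, so it lies in only one base. By Lemma~\ref{l:turan}(d), this class has at most $|Q|+o(r^2)$ members.

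\smallskip
{\bf Class 3.} {\em $B_F$ avoids $S$, and $F$ is deep.} Assign to $F$ all triples $T$ with $B_F\cap A\subseteq T\subseteq C_F$. Since $|B_F\cap A|\le2$, there are at least $|C_F|-2\ge1000$ of them. By~\eqref{eq:base}, they all belong to $\EE$.

Suppose that some triple is assigned to distinct members $F,F'$ with $B_F\cap A=B_{F'}\cap A$. Then $F'$ meets $B_F$ in a point outside $A\cup S$, and $F$ meets $B_{F'}$ in a point outside $A\cup S$. This contradicts Claim~\ref{c:nested}. Since a triple has $7$ proper subsets, it is assigned to at most $7$ members. So this class has at most $7\xi r^2/1000$ members.

\smallskip
By Lemma~\ref{l:turan}(a) and $|s|=o(r)$, we have $\ex(|A|)=\ex(n)-sD+o(r^2)|s|$. By~\eqref{eq:SQ} and Claim~\ref{c:s}, both $|S|$ and $|s|$ are $O(1+\xi+|M|)$. Add the three bounds above to the bound on $m_0$ in Claim~\ref{c:extra}, and use $D\le r^2/2$. The terms $sD$ cancel, and we get
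\[
m-\ex(n)\le-\Big(\frac29-\frac1{18}-\frac1{100}\Big)\xi r^2-\delta|M|r^2+o(r^2)(1+\xi+|M|).
\]
The left side is positive by~\eqref{eq:contra}, so $\xi+|M|=o(1)$. By Claim~\ref{c:s}, the integer $s$ is $0$ for large $r$.
\end{proof}

\subsection{A tetrahedron-free $3$-graph on $A$}\label{ss:end}

Now $s=0$, so~\eqref{eq:depth} reads $|C_F|=|F\setminus A|+3$. Take $t:=3$. The shallow members are those contained in $A$, so $S=\emptyset$. By~\eqref{eq:SQ} and Claim~\ref{c:zero}, $|Q|=o(r^2)$. Hence Claim~\ref{c:nested} says that
\begin{equation}\label{eq:chain}
\mbox{\em if $|C_F\cap C_{F'}|\ge2$, then one of $F\setminus A$ and $F'\setminus A$ contains the other.}
\end{equation}
In particular, $C_F=C_{F'}$ implies $F=F'$. So if $F'\ne F$ and $|C_{F'}|\le|C_F|$, then $C_F\not\subseteq C_{F'}$, which means that $C_F$ meets $F'$. By Lemma~\ref{l:three}(b), for each member $F$ there is a triple $T_F\subseteq C_F$ such that
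\begin{equation}\label{eq:T}
\mbox{\em $T_F$ meets every member $F'\ne F$ with $|C_{F'}|\le|C_F|$.}
\end{equation}
Since $F'$ avoids $T_{F'}$, these $m$ triples are distinct.

Suppose that they contain a tetrahedron on a $4$-set $X$. For $x\in X$, let $F_x$ be the member with $T_{F_x}=X-x$. The set $X$ is not represented, so for some $w\in X$ the member $F_w$ avoids $X$. Let $x\in X-w$. Since $F_w$ avoids $T_{F_x}$, statement~\eqref{eq:T} gives $|C_{F_w}|>|C_{F_x}|$. By~\eqref{eq:T} again, $F_x$ meets $T_{F_w}$. Thus $F_x\cap X=\{x\}$.

Any two of these four members avoid a common pair in $X$. By~\eqref{eq:chain}, their parts outside $A$ form a chain, and $F_w\setminus A$ is strictly larger than the other three. So some point $v\in F_w\setminus A$ lies in none of the other three members. Then $(X-w)+v$ is represented, a contradiction.

Thus the triples $T_F$ form a $K_4^3$-free $3$-graph on $A$, and $m\le\ex(|A|)=\ex(n)$. This contradicts~\eqref{eq:contra} and proves Theorem~\ref{th:main}. \qed

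\section{Stability: Proof of Theorem~\ref{th:stab}}\label{s:stab}

Consider a sequence of families $\FF$ as in Section~\ref{s:bases}, with $r\to\infty$ and $m\ge(\pi/6-o(1))r^3$. We have to show that $|V|=(1+o(1))r$. Note that $m=|\BB|\le\binom{3r}3$.

\subsection{A $3$-graph on sequences}

Let $\ell:=\lceil\log r\rceil$, $\Omega:=V^\ell$ and $N:=|\Omega|$. For a member $F$ and a sequence $y\in\Omega$, let $\varphi_F(y)$ be the first entry of $y$ that lies in $U_F$, and let $\tau_F(y)$ be its position. If there is no such entry, both are undefined. This way of sampling from many sets at once is known as correlated sampling; it is due to Broder~\cite{Bro}, Kleinberg and Tardos~\cite{KT}, and Holenstein~\cite{Hol}.

By symmetry, for each $u\in U_F$ there are exactly $\lambda N/n$ sequences $y$ with $\varphi_F(y)=u$, where
\[
\lambda:=1-(1-n/|V|)^\ell=1-o(1).
\]
We say that $F$ {\em realizes} a triple of sequences if $\varphi_F$ maps it onto $B_F$. Each member realizes $(\lambda N/n)^3$ triples. Let $\HH$ be the $3$-graph on $\Omega$ formed by all realized triples.

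Call a quadruple $(y^0,y^1,y^2,y^3)\in\Omega^4$ {\em good} if its $4\ell$ entries are distinct and the set of these entries does not contain the bases of two crossing members. By Lemma~\ref{l:cross}, the proportion of quadruples that are not good is at most
\begin{equation}\label{eq:bad}
O(\ell^2/r)+\sum_{j=4}^6O(r^{j-1/2})\,(4\ell/r)^j=O(\ell^6r^{-1/2}).
\end{equation}

\begin{claim}\label{c:good}
If $(y^0,y^1,y^2,y^3)$ is good, then at most one member realizes $\{y^1,y^2,y^3\}$, and the four sequences do not span a tetrahedron in $\HH$.
\end{claim}

\begin{proof}
We use the following observation. If $\varphi_F(y)\in B_F$, then $F$ drops the entries of $y$ before position $\tau_F(y)$, and it also avoids the entry in that position.

Suppose that distinct members $F$ and $F'$ realize $\{y^1,y^2,y^3\}$. They do not cross, so we may assume that $F$ drops no point of $B_{F'}$. Then $\tau_F(y^j)\le\tau_{F'}(y^j)$ for $j=1,2,3$. Hence $F'$ avoids $B_F$, contradicting~\eqref{eq:base}.

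Next, suppose that for each $0\le i\le3$ a member $F_i$ realizes $\{y^j:j\ne i\}$. Let $x_j$ be the entry of $y^j$ in position $\min_{i\ne j}\tau_{F_i}(y^j)$. Then $x_j\notin F_i$ for all $i\ne j$. The set $\{x_0,x_1,x_2,x_3\}$ is not represented, so we may assume that $x_0\notin F_0$. The base of $F_0$ consists of entries of $y^1,y^2,y^3$, so $F_0$ drops $x_0$.

By the choice of $x_0$, we may assume that $x_0=\varphi_{F_1}(y^0)\in B_{F_1}$. In particular, $F_0\ne F_1$. These two members do not cross, so $F_1$ drops no point of $B_{F_0}$. Thus $\tau_{F_1}(y^j)\le\tau_{F_0}(y^j)$ for $j=2,3$. It follows that $F_0$ avoids all three points of $B_{F_1}$, again contradicting~\eqref{eq:base}.
\end{proof}

Let $\omega(T)$ be the number of members that realize a triple $T\subseteq\Omega$. A member is determined by its base, so $\omega(T)\le\ell^3$. By~\eqref{eq:bad} and Claim~\ref{c:good}, $\sum_{T\in\HH}(\omega(T)-1)=O(\ell^9r^{-1/2})N^3=o(N^3)$, and $\HH$ has $o(N^4)$ tetrahedra. So Lemma~\ref{l:removal} gives a $K_4^3$-free $\HH'\subseteq\HH$ with
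\begin{equation}\label{eq:omega}
\sum_T\big|\omega(T)-{\bf 1}_{\HH'}(T)\big|=o(N^3).
\end{equation}
Therefore $|\HH'|=m(\lambda N/n)^3-o(N^3)$. Since $|\HH'|\le\ex(N)$, we conclude that
\[
m=(\pi/6+o(1))r^3,
\]
and that $\HH'$ is nearly extremal. This already proves the asymptotic form of Theorem~\ref{th:main}.

\subsection{Most members are close to one set}

For $y\in\Omega$, let $\nu(y)$ be the number of members $F$ with $\varphi_F(y)\in B_F$. Then $\sum_{T\ni y}\omega(T)=\nu(y)(\lambda N/n)^2$. Apply Lemma~\ref{l:turan}(c) to $\HH'$ and use~\eqref{eq:omega}. Since $\pi n^2/2=3m/n+o(r^2)$, for a uniformly random $y=(y_1,\dots,y_\ell)$ we get
\begin{equation}\label{eq:nu}
\mathbb E\,\big|\nu(y)-3m/n\big|=o(r^2).
\end{equation}

Let $d_z(u)$ be the number of members of $\DD_z$ whose base contains $u$. Given that $F$ drops the first entry of $y$, or the first two entries, the probability that $\varphi_F(y)\in B_F$ is $(3+o(1))/n$. So, uniformly in $z$ and $u$,
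\begin{align*}
\mathbb E(\nu\mid y_1=z)&=d(z)+\frac3n|\DD_z|+o(r^2),\\
\mathbb E(\nu\mid y_1=z,\ y_2=u)&=d(z)+d_z(u)+\frac3n|\DD_z\cap\DD_u|+o(r^2).
\end{align*}
By Jensen's inequality,~\eqref{eq:nu} remains true when $\nu$ is replaced by either of these conditional expectations. Comparing the first one with $3m/n$, and the second one with the first, we obtain
\begin{align}
\sum_{z\in V}\Big|d(z)-\frac3n|\FF\setminus\DD_z|\Big|&=o(r^3),\label{eq:one}\\
\sum_{z,u\in V}\Big|d_z(u)-\frac3n|\DD_z\setminus\DD_u|\Big|&=o(r^4).\label{eq:two}
\end{align}

\begin{claim}\label{c:U}
There is an $n$-set $U\subseteq V$ such that $\sum_{F\in\FF}|U_F\setminus U|=o(r^4)$ and all but $o(r^3)$ bases lie in $U$.
\end{claim}

\begin{proof}
Count the quadruples $(F,F',z,u)$ with $u\in U_F\setminus U_{F'}$ and $z\in U_{F'}\setminus U_F$. All sets $U_F$ have the same size, so
\[
\sum_{F,F'}|U_F\setminus U_{F'}|^2=\sum_{z,u}|\DD_z\setminus\DD_u|\,|\DD_u\setminus\DD_z|=\frac{n^2}9\sum_{z,u}d_z(u)\,d_u(z)+o(r^8).
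\]
The second equality holds by~\eqref{eq:two}, because both quantities compared there are $O(r^2)$. The last sum counts crossing pairs, each a bounded number of times. By Lemma~\ref{l:cross} it is $O(r^{11/2})$. So the left side is $o(r^8)$.

Since $m=\Theta(r^3)$, the Cauchy--Schwarz inequality shows that the average of $|U_F\setminus U_{F'}|$ is $o(r)$. Thus the first assertion holds with $U:=U_{F'}$ for some $F'$. By~\eqref{eq:one},
\[
\sum_{z\in V\setminus U}d(z)=\frac3n\sum_{F\in\FF}|U_F\setminus U|+o(r^3)=o(r^3),
\]
which gives the second assertion.
\end{proof}

\subsection{All members are close to this set}

It remains to show that $|V\setminus U|=o(r)$. Suppose not. By Lemma~\ref{l:three}(a), along a subsequence there is a member $F^*$ with $|F^*\setminus U|\ge cr$, where $c>0$ is a constant. Then also $|U\setminus F^*|\ge cr$. By Claim~\ref{c:U}, some point $x\in F^*\setminus U$ lies in only $o(r^3)$ members.

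For every member $F$ we have $|U\setminus F|\le|U_F\setminus U|+3$. So by Claim~\ref{c:U} there is $\theta=o(1)$ such that all but $o(r^3)$ members satisfy
\begin{equation}\label{eq:typical}
B_F\subseteq U,\qquad x\notin F,\qquad|U\setminus F|\le\theta r.
\end{equation}
Their bases form a nearly extremal $3$-graph on $U$. By Lemma~\ref{l:turan}(d), for all but $o(r^2)$ pairs $e\subseteq U$ we can fix a member $F_e$ that satisfies~\eqref{eq:typical} and avoids $e$.

Only $o(r^3)$ triples $T\subseteq U$ contain a pair $e$ such that $F_e$ is undefined or $F_e$ avoids $T$. So some triple $T\subseteq U\setminus F^*$ contains no such pair. For each $v\in T$, the member $F_{T-v}$ meets $T+x$ exactly in $v$, while $F^*$ meets $T+x$ exactly in $x$. Thus $T+x$ is represented. This contradiction proves Theorem~\ref{th:stab}. \qed

\end{document}
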